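\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\newcommand{\On}{\mathrm{On}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\HOD}{\mathrm{HOD}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\Sabre}{O^{\mathrm{Sabre}}}
\newcommand{\Sword}{O^{\mathrm{Sword}}}
\newcommand{\Mind}{M_{\mu\text{-}\mathrm{Ind}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}

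\title{The Mouse and the Sabre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sabre$ be the least mouse in which every measure one set of the top measure also has measure one at some smaller measurable. It lies strictly below $\Sword$. Assuming that it exists, we show that $L[A]$ is a hyperclass generic extension of an iterate of a mouse for every class $A$ of uncountable regular cardinals. If $\On$ is Mahlo, the mouse for $L[\Reg]$ is $\Sabre$ itself, and this is the least mouse above $K^{L[\Reg]}$. The same analysis applies, without Mahloness, to the cofinality model $C^*$, which therefore satisfies $\GCH$ and has no measurable cardinals. These results answer three questions of Henney-Turner and Welch.
\end{abstract}
\maketitle

\section{Introduction}

Building on Welch's analysis of $L[\Card]$ in \cite{W}, Henney-Turner and Welch \cite{HW} obtained the following theorem:

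\begin{quotation}
Let $A$ be a class of uncountable regular cardinals, only finitely many of which equal their own Cantor--Bendixson rank in $A$. If the appropriate machete mouse exists, then $L[A]$ is a hyperclass generic extension of a class length iterate of it.
\end{quotation}

This handles the regular cardinals which are not hyperinaccessible. For the whole class $\Reg$ they give a lower bound: if $\On$ is Mahlo, then every mouse below $\Mind$ is below $K^{L[\Reg]}$. Here $\Mind$ is the least active mouse in which each first order property of $H_{\kappa^+}$, for $\kappa$ the top measurable and with parameters below $\kappa$, reflects to a smaller measurable. Under the same assumption they ask three questions. Which is the least mouse above $K^{L[\Reg]}$? Is $L[\Reg]$ a generic extension of an iterate of $\Sword$? How do its reals compare with those of the model $C^*=L[\Cof_\omega]$ of \cite{KMV}, and is $\Mind\in C^*$?

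We shall remove the restriction on $A$ altogether, and answer these questions. Our arguments apply to two sorts of predicate.

\begin{definition}
A class $A$ is \emph{suitable} if either it is a class of uncountable regular cardinals, or $A=\{\alpha:\cf(\alpha)\in\Gamma\}$ for a nonempty class $\Gamma$ of uncountable regular cardinals.
\end{definition}

We work in $\ZFC$, and classes are definable from parameters. Suitable classes of the second sort are always stationary. Taking $\Gamma$ as large as possible gives $L[A]=C^*$. To say that $\On$ is Mahlo is to say that $\Reg$ is stationary.

Our mice are those of the core model theory for measures of order zero \cite{Z}. We write $M\|\nu$ for the initial segment of $M$ of height $\nu$, and $M|\nu$ for the same structure without its top measure. A cardinal $\mu$ is \emph{measurable} in $M$ if the sequence of $M$ has a total measure $U_\mu$ on $\mu$. Its index is $\mu^{+M}$, read as $\On\cap M$ when $\mu$ is the largest cardinal. The top measurable of an active mouse $M$ is $\kappa_M$. An \emph{$\eta$-mouse} is a mouse $M$ which is sound above $\eta$ and has $\rho^\omega_M\leq\eta$, where $\eta$ is an infinite cardinal of $M$ or its height.

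\begin{definition}
A set $B\in U_\mu$ \emph{isolates} $U_\mu$ if $B\cap\lambda\notin U_\lambda$ for every measurable $\lambda<\mu$. If there is such a set, $U_\mu$ is \emph{isolated}. A mouse is \emph{small} if in each of its active initial segments, proper or not, the top measure is isolated.

$\Sabre$ is the $\omega$-mouse which is not small, but all of whose proper initial segments are small.
\end{definition}

By comparison there is at most one such mouse. Failure of isolation resembles Mitchell's notion of a weak repeat point, but with the earlier measures living on smaller cardinals. Let us locate $\Sabre$ in the mouse order.

\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item Iterates of small mice are small. If $M$ is not small, then $\Sabre$ exists, belongs to $L[M]$, and is $\leq^*M$. So if $\Sabre$ exists, the small mice are exactly those $<^*\Sabre$. Moreover $\Sabre$ is active, with first projectum $\omega$.
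\item If $\Sword$ exists, then $\Sabre$ exists and is an element of it.
\item If $\Sabre$ exists, then $\Mind<^*\Sabre$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Smallness of all proper initial segments is a $\Pi_1$ property. For active $P$, failure of isolation for the top measure is $\Pi_1$ in the $\Sigma_1$-definable parameter $P|\kappa_P$. Both properties are therefore preserved in both directions by simple iteration maps. If $P$ is the least initial segment of $M$ which is not small, the $\Sigma_1$ hull of $\emptyset$ in $P$ collapses to $\Sabre$.

(2) Let $U$ and $U'$ be the measures of order $0$ and $1$ on the top measurable $\kappa$. In the ultrapower by $U'$, the measure on $\kappa$ is $U$. So for $B\in U$ we have $\{\mu:B\cap\mu\in U_\mu\}\in U'$, and $U$ is not isolated. Hence $\Sabre$ is a hereditarily countable element of the ultrapower, and thus of $\Sword$.

(3) Let $N=\Sabre$ and $\kappa=\kappa_N$. Consider a property of $N|\kappa^+$, with parameters below $\kappa$, which is absolute for transitive models of $\ZFC^-$. By coherence, the set of $\alpha$ above the parameters such that $N|\alpha^+$ has the property is in $U_\kappa$. So this set has measure one at some measurable $\mu<\kappa$, and by coherence again $N|\mu^+$ has the property. Applying this to each first order formula shows that $N$ has the reflection property defining $\Mind$. Applying it to that reflection property shows that some proper initial segment $N\|\mu^+$ has it too.
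\end{proof}

We can now state the two main theorems.\\

\noindent{\bf Theorem \ref{main} (Special Case)} {\em Suppose $\Sabre$ exists, and let $A$ be suitable. Then $\Sabre\notin L[A]$, and $L[A]$ is a hyperclass generic extension of the weasel left behind by an iteration of an initial segment of $\Sabre$. If $A$ is stationary, this is a simple iteration of $\Sabre$ itself.}\\

\noindent{\bf Theorem \ref{order}} {\em Let $A$ be suitable and stationary. A mouse $M$ satisfies $M<^*K^{L[A]}$ if and only if it is small.}\\

The second theorem has no mouse existence hypothesis, and it shows that the hypothesis of the first is necessary when $A$ is stationary. The answers to the questions of \cite{HW} are collected in Corollary \ref{answers}.

For $C^*$, the closest earlier results are lower bounds. It contains the Dodd--Jensen core model \cite{KMV}, and inner models with short sequences of measures when these exist \cite{Y}. Work of Schindler and others, reported in \cite{HW}, puts into $C^*$ every $\omega$-mouse below the least active mouse whose measurables are stationary in its top measurable. Welch \cite{W} conjectured that $C^*$ contains no mouse with a measurable of Mitchell order $\omega_1$. Our results confirm this, since $C^*$ does not even contain $\Sabre$. Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} ask whether large cardinals imply that $C^*$ satisfies $\mathsf{CH}$, and whether $C^*$ can have a measurable cardinal. Once $\Sabre$ exists, $C^*$ satisfies $\GCH$ and has no measurables (Corollary \ref{structure}).

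The plan of iterating a mouse until the predicate lines up with the critical points comes from \cite{W} and \cite{HW}; see also \cite{FGM}. In those papers essentially every point of the predicate is accounted for by Prikry sequences of measures that are left behind. We shall also have to use the top measure at points of $A$, and such points lie in none of these sequences. So we use a forcing which adds a set of ordinals without assigning them to measures. The critical points of a measure which is not isolated can then pass for indiscernibles of smaller measures. An isolated measure, on the other hand, can be recovered from $A$ and a single isolating set. We carry out this recovery for a least missing mouse, a method used in \cite{KMV}, \cite{Y} and \cite{HW}.

We use the basic theory of fine ultrapowers and of the order $<^*$, the absoluteness of mousehood and of $<^*$ for inner models, and the following standard facts. For (F4) see \cite[2.10]{SW} and \cite[\S2.1]{W}. For the rest see \cite[Chapters 3--7]{Z}.

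\begin{itemize}
\item[(F1)] Let $P$ be an $\eta$-mouse, and let $Q$ be a mouse or weasel with $Q\|\eta=P\|\eta$, in which $\eta$ is a cardinal or the height. If $Q$ is an $\eta$-mouse, then one of $P,Q$ is an initial segment of the other. If $P<^*Q$, then $P$ is a proper initial segment of $Q$.
\item[(F2)] Let $Q$ be a simple iterate of a $\beta$-mouse $N$, with critical points in $[\beta,\eta)$, where $\eta\geq\beta$ is a cardinal of $Q$. Then $Q$ is an $\eta$-mouse. Its core above $\beta$ is $N$, so $N\in L[Q]$.
\item[(F3)] (Comparison with the core.) Let $P$ be a sound mouse with $\rho^\omega_P=\eta$, and let $k:P\to Q$ be the fine ultrapower by a normal measure over $P$ on $\eta$. Suppose $Q$ is iterable above $\eta$ and has the same subsets of $\eta$ as $P$. Then $P$ and $Q$ coiterate above $\eta$, without truncation, to a common structure, and the respective maps satisfy $\sigma=\tau\circ k$.
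\item[(F4)] (Universal iterations.) If $P'$ is a simple iterate of a mouse $P\models\ZFC$, then some simple iterate of $P'$ is in $L[P]$.
\item[(F5)] If $\Sword$ does not exist, the core model $K$ is definable without parameters, and every mouse is $<^*K$. Every measurable cardinal is measurable in $K$. Every weasel which computes successor cardinals correctly is universal, and hence is a simple normal iterate of $K$.
\end{itemize}

\section{Complexes, Products and the Prikry Property}

The forcing of this section takes the place of the Magidor iteration \cite{Mag} in \cite{HW}, and of Fuchs's forcing \cite{F} in \cite{W}. Fix a set $W$ of measurables with normal measures $U_\mu$, and a set $I$ of ordinals with $I\cap\mu\in U_\mu$ for all $\mu\in W$. We write $\forall^\mu\alpha$ for ``for $U_\mu$-almost all $\alpha$''.

\begin{definition}
A \emph{stem} is a finite subset of $I$. A \emph{complex} is a nonempty set $T$ of stems, closed under subsets, such that $\forall^\mu\alpha\ (t\cup\{\alpha\}\in T)$ for all $t\in T$ and $\mu\in W$. The conditions of $\PP(I,W)$ are the pairs $(r,T)$ with $T$ a complex and $r\in T$. We put $(r',T')\leq(r,T)$ if $r'\supseteq r$ and $T'\subseteq T$.
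\end{definition}

An intersection of fewer than $\min W$ complexes is a complex. In particular, conditions with the same stem are compatible. Each $R\subseteq I$ determines a filter
\[G_R=\{(r,T): r\subseteq R\text{ and }[R]^{<\omega}\subseteq T\},\]
and we call $R$ \emph{generic} if $G_R$ is. If $G$ is a generic filter and $R$ is the union of its stems, then $G\subseteq G_R$, and so $G=G_R$.

We analyse the forcing by a rank argument, as is usual for tree Prikry forcings. A set $O$ of stems is \emph{open} if $\forall^\mu\alpha\ (r\cup\{\alpha\}\in O)$ for all $r\in O$ and $\mu\in W$. Given any set $O$ of stems, its members have rank $0$. A stem $r$ has rank at most $\xi$ if, for some $\mu\in W$ and $U_\mu$-almost all $\alpha$, the stem $r\cup\{\alpha\}$ has rank less than $\xi$. Let $\bar O$ be the set of stems which receive a rank.

\begin{lemma}\label{rank}
\leavevmode
\begin{enumerate}
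\item If $O$ is open and $r\in O$, there is a condition with stem $r$ all of whose extensions have stems in $O$.
\item If $r\in\bar O$, every condition with stem $r$ has an extension with stem in $O$.
\item The complement of $\bar O$ is open. If $O$ is open, so is $\bar O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the complex $\{t: r\cup u\in O\text{ for all }u\subseteq t\}$. Part (2) is an induction on rank. The first half of (3) holds because each $U_\mu$ is an ultrafilter.

Now let $O$ be open. We show by induction on the rank of $r\in\bar O$ that $\forall^\lambda\gamma\ (r\cup\{\gamma\}\in\bar O)$ for all $\lambda\in W$. We may assume that the rank is positive, witnessed by some $\mu\neq\lambda$. By induction,
\[\forall^\mu\alpha\,\forall^\lambda\gamma\ (r\cup\{\alpha,\gamma\}\in\bar O).\]
Measures on distinct cardinals commute, so we may exchange the quantifiers. The conclusion follows from the definition of rank.
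\end{proof}

\begin{lemma}\label{prikry}
For every condition $(r,T)$ and sentence $\varphi$ of the forcing language, some $(r,T')\leq(r,T)$ decides $\varphi$. Hence no bounded subsets of $\min W$ are added.
\end{lemma}

\begin{proof}
The set $O$ of stems of conditions forcing $\varphi$ is open. By Lemma \ref{rank} we can shrink $T$ so that the stems of extensions of $(r,T)$ are either all outside $\bar O$, or all in $\bar O$. In the first case $(r,T)$ forces $\neg\varphi$. In the second, each extension has a further extension with stem in $O$, which is compatible with a condition forcing $\varphi$. So $(r,T)$ forces $\varphi$. The last assertion follows by intersecting complexes.
\end{proof}

If $W=\emptyset$ the forcing is atomic, and the generic sets are just the stems.

\begin{lemma}\label{factor}
Let $I=I_0\sqcup I_1$ and $W=W_0\sqcup W_1$. Suppose that $U_\mu$ concentrates on $I_k$ for $\mu\in W_k$, and that $|I_0|<\mu$ for $\mu\in W_1$. Then $\PP(I,W)$ is equivalent to $\PP(I_0,W_0)\times\PP(I_1,W_1)$. A set $R$ is generic if and only if $R\cap I_0$ and $R\cap I_1$ are each generic over the ground model.
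\end{lemma}

\begin{proof}
Send $((r_0,T_0),(r_1,T_1))$ to $(r_0\cup r_1,\{t\cup u:t\in T_0,\,u\in T_1\})$. This is an order embedding. To find a member of its range below $(r,T)$, put $r_k=r\cap I_k$ and
\[T_0=\{t\subseteq I_0:t\cup r_1\in T\},\qquad T_1=\{u\subseteq I_1: t\cup u\in T\text{ for all }t\in T_0\}.\]
Here $T_1$ is a complex because $|T_0|<\mu$ for $\mu\in W_1$. Finally, the second factor adds no subsets of the first by Lemma \ref{prikry}, so any two generics are mutually generic.
\end{proof}

When $I$ is an interval $(\beta,\lambda]$ or $(\beta,\lambda)$, and $W$ consists of all the measurables in $I$, we write $\PP_I$ for the forcing. The second part of the next corollary is modelled on \cite[Corollary 1]{F}.

\begin{corollary}\label{preserve}
Assume $\GCH$, and let $R$ be generic for $\PP_I$.
\begin{enumerate}
\item $V[R]$ has the same cardinals as $V$ and satisfies $\GCH$. For each infinite cardinal $\eta$, its subsets of $\eta$ are in $V[R\cap\eta]$.
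\item A statement with ground model parameters holds in $V[R]$ if and only if some condition forces it. Hence $\HOD^{V[R]}\subseteq V$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Factor with $I_0=I\cap(\eta+1)$, and force with the upper factor first. This adds no subsets of $\eta^{++}$. The lower factor has size at most $\eta^+$ and at most $\eta$ stems, so it is still $\eta^+$-c.c. There are at most $\eta^+$ nice names for subsets of $\eta$, and they all lie in $V$.

(2) Lemma \ref{factor}, with $I_0$ finite, shows that finite modifications of $R$ are generic. Fix $(r,T)$. Any condition $(r',T')$ can be extended by shrinking $T'$ to $\{t\in T':r\cup(t\setminus r')\in T\}$. Some condition so obtained is in $G_R$. Then $R^*=r\cup(R\setminus r')$ satisfies $(r,T)\in G_{R^*}$ and $V[R^*]=V[R]$.
\end{proof}

Rather than a Mathias criterion in the style of \cite{Mat}, \cite{F} or \cite{BN}, we shall use the following test for genericity.

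\begin{definition}
A \emph{scheme} for $(I,W)$ is a function $\Phi$ on the stems, such that each $\Phi(r)$ is either a complex containing $r$, in which case $r$ is \emph{terminal}, or a subset of $I$ belonging to $U_\mu$ for some $\mu\in W$. We require that there be no infinite sequence of non-terminal stems $r_k$ with $r_{k+1}=r_k\cup\{\alpha_k\}$ and $\alpha_k\in\Phi(r_k)$. A set $R$ \emph{meets} $\Phi$ if $(r,\Phi(r))\in G_R$ for some terminal $r$.
\end{definition}

The requirement about infinite sequences is always to be read in the real universe.

\begin{lemma}\label{scheme}
If $R$ meets every scheme in a well-founded ground model, then $R$ is generic over it.
\end{lemma}

\begin{proof}
Let $D$ be dense, and let $O$ be the set of stems of its members. By Lemma \ref{rank}(1) and (3), every stem is in $\bar O$. For $r\in O$ choose $\Phi(r)$ with $(r,\Phi(r))\in D$. For other $r$, let $\Phi(r)$ be a measure one set of ordinals whose addition lowers the rank. This is a scheme, and if $R$ meets it then $G_R$ meets $D$.
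\end{proof}

The class version is set up as in \cite{W} and \cite{HW}. Suppose an iteration of length $\On$ sends a measurable to an ordinal $\Omega$ of the direct limit which has order type $\On$. The part $Y$ of the limit below $\Omega$ is the weasel \emph{left behind}. Let $\MM$ be the limit cut at $\Omega^+$, without the measure on $\Omega$. It is a well-founded model of $\ZFC^-$ with a definable well-order, and its subsets of $Y$ are the classes of a Morse--Kelley model over $Y$. The forcing $\PP_{(\beta,\Omega)}$ is a definable class of $\MM$, that is, a hyperclass forcing in the sense of \cite{AF}.

The stems form a set in $\MM$. Choosing one condition for each stem that occurs, we can uniformly refine dense classes to predense sets. So the forcing is pretame, the forcing theorem holds, and the proofs above apply in $\MM$. In particular, if $R$ is generic then the part of $\MM[R]$ of rank below $\Omega$ is
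\[Y[R]:=\bigcup_{\lambda\in\On}Y[R\cap\lambda],\]
a union of set generic extensions of $Y$. By a \emph{hyperclass generic extension} of $Y$ we shall always mean a model of this form.

\section{Critical points and $V$ cofinalities}\label{secit}

Throughout this section $N$ is a mouse and $\beta\in N$ is an infinite cardinal of $N$. We assume that the pair $(N,\beta)$ is of one of two kinds, and assign it a \emph{degree} $n$.
\begin{itemize}
\item[(I)] $N$ is a $\beta$-mouse, and $n$ is least such that $\rho^{n+1}_N\leq\beta$.
\item[(II)] $N$ is active, $\beta=\kappa_N$, and $n=0$.
\end{itemize}
Let $\bar N=N|\rho^n_N$, and let $\delta$ be the $V$ cofinality of $\rho^n_N$. In either case there are functions $g_\xi\in\bar N$ for $\xi<\delta$, each with domain $\beta$, whose ranges increase and exhaust $\bar N$. In case (I) these come from the approximations to the $\Sigma_1$ Skolem function of the $n$th reduct. In case (II) they enumerate initial segments.

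We also fix a class $Z$ of ordinals greater than $\beta$, none of which has cofinality $\delta$.

\subsection{The iteration}

We define a simple iteration $\langle N_i,\pi_{i,j}\rangle$ of $N_0=N$, with critical points $\kappa_i$. A stage $i$ is \emph{marked} if $\kappa_i\in Z$. The \emph{ancestors} of a measurable $\mu$ of $N_j$ are the stages $i<j$ with $\pi_{i,j}(\kappa_i)=\mu$. We say that $\mu$ is \emph{settled} if its measure is isolated and it has infinitely many marked ancestors. The rule is:

\begin{quotation}
At stage $j$, use the measure on the least measurable of $N_j$ in $[\beta,\rho^n_{N_j})$ which is not settled. If there is none, stop.
\end{quotation}

Let $\theta\leq\On$ be the length, let $N_\theta$ be the last model or the direct limit, and let $R$ be the class of critical points which lie in $Z$. The maps $\pi_{0,j}:\bar N\to\bar N_j$ are cofinal, and each element of $\bar N_j$ is $\pi_{0,j}(f)(a)$ for some $f\in\bar N$ and finite sequence $a$ of earlier critical points.

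\begin{lemma}\label{threads}
\leavevmode
\begin{enumerate}
\item The critical points increase. A settled measurable $\mu$ is never moved again, and the critical points of its marked ancestors form a cofinal set $S_\mu\subseteq\mu$ of order type $\omega$. Every set in $U_\mu$ contains a tail of $S_\mu$.
\item If $\theta=\On$, there is a club class $C$ such that $\pi_{i,j}(\kappa_i)=\kappa_j$ for $i<j$ in $C$. If $Z$ is stationary, the measures used at these stages are not isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Inductively, for $i<j$ the measurables of $N_j$ in $[\beta,\kappa_i]$ are those of $N_i$ in $[\beta,\kappa_i)$, and they remain settled. So $\kappa_j>\kappa_i$. Let $i_0<i_1<\cdots$ be the first $\omega$ marked ancestors of a settled $\mu$, with supremum $l$. Then $\pi_{i_0,l}(\kappa_{i_0})=\sup_k\kappa_{i_k}$ is already settled in $N_l$. All further critical points exceed it, so it equals $\mu$. A set in $U_\mu$ which is in the range of $\pi_{i_k,l}$ contains $\kappa_{i_k}$.

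(2) For a club class of $j$ we can write $\kappa_j=\pi_{i,j}(\xi)$ with $i,\xi<j$. By Replacement, one pair $(i,\xi)$ serves for unboundedly many $j$. Let $C=\{j>i:\pi_{i,j}(\xi)=\kappa_j\}$. At a limit point $j$ of $C$ we have $\pi_{i,j}(\xi)=\sup_{h<j}\kappa_h\leq\kappa_j$, and equality holds because this ordinal is moved later. So $C$ and $\{\kappa_j:j\in C\}$ are club. If $Z$ is stationary, then $\kappa_j$ has infinitely many marked ancestors for large $j\in C$, although it is not settled.
\end{proof}

If $\theta=\On$, let $\kappa_\theta=\Omega$ be the common image of the $\kappa_j$ for $j\in C$, and let $Y$ be the weasel left behind. If $\theta<\On$, let $\kappa_\theta=\rho^n_{N_\theta}$ and $Y=N_\theta\|\kappa_\theta$. In both cases let $W$ be the class of measurables of $N_\theta$ in $[\beta,\kappa_\theta)$. These are all settled, so they exceed $\beta$ and have $V$ cofinality $\omega$.

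The next lemma adapts the cofinality computations in \cite[Theorem 5.5]{KMV} and \cite{Y}.

\begin{lemma}\label{cof}
If $\gamma\in Z\cap\kappa_\theta$ is regular in $Y$, then $\gamma\in R\cup W$.
\end{lemma}

\begin{proof}
First consider any stage $i\in\On$, and let $\eta=\max(\beta,\sup_{h<i}\kappa_h)$. The sets
\[X_\xi=\{\pi_{0,i}(g_\xi)(\zeta)(a):\zeta<\beta,\ a\in(\eta+1)^{<\omega}\}\qquad(\xi<\delta)\]
increase and exhaust $\bar N_i$. Each belongs to $\bar N_i$ and has size at most $\eta$ there. If $\gamma'>\eta$ is regular in $\bar N_i$, the ordinals $\sup(X_\xi\cap\gamma')$ are therefore below $\gamma'$ and cofinal in it. So $\cf(\gamma')=\delta$.

Now let $j$ be least with $\kappa_j\geq\gamma$. Then $\gamma$ is regular in $\bar N_j$. Since $\cf(\gamma)\neq\delta$, the stage $j$ is a limit and $\gamma=\sup_{i<j}\kappa_i$. For large $i<j$ write $\gamma=\pi_{i,j}(\gamma_i)$, so that $\gamma_i\geq\kappa_i$. If all these inequalities were strict, then $\pi_{i,j}$ would be continuous at $\gamma_i$, and $\cf(\gamma)=\cf(\gamma_i)=\delta$. Hence some $\gamma_i=\kappa_i$, and $\gamma$ is measurable in $N_j$. Either it is settled, or it is $\kappa_j$.
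\end{proof}

\subsection{Genericity of the marked points}

For finite $e\subseteq\theta$ and $j\leq\theta$, let $H^j_e$ be the $\Sigma^{(n)}_1$ hull in $N_j$ of $\ran(\pi_{0,j})\cup\{\kappa_i:i\in e\cap j\}$. We recall the usual properties of these hulls. They are $\Sigma_1$-elementary, with directed union $N_j$. If $e\cap[i,j)=\emptyset$ then $H^j_e=\pi_{i,j}[H^i_e]$. The members of $H^j_e\cap\bar N_j$ are the $\pi_{0,j}(f)(\langle\kappa_i:i\in e\cap j\rangle)$ with $f\in\bar N$. Along with a measurable $\mu\in\bar N_j$, the hull contains $U_\mu$, unless this is the top predicate of $N_j$.

\begin{definition}
A finite set $e\subseteq\theta$ is a \emph{support} if:
\begin{itemize}
\item[(S1)] $\kappa_h\in H^h_e$ for all $h\in e$;
\item[(S2)] whenever $h\in e$ or $h=\theta=\On$, and the measure of $N_h$ on $\kappa_h$ is isolated, all marked ancestors of $\kappa_h$ are in $e$.
\end{itemize}
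\end{definition}

In (S2) there are only finitely many marked ancestors, by the rule of the iteration. Thus each stage demands finitely many earlier ones, and by K\"onig's lemma every finite subset of $\theta$ is contained in a support. Note also that if $e\subseteq e'$ are supports, then so is $e\cup(e'\cap i)$ for every $i$.

\begin{lemma}\label{restrict}
Let $e$ be a support, and let $X\in H^\theta_e$ be a subset of $\kappa_\theta$. Then $X\cap\kappa_h\in H^h_e$ for every $h\in e\cup\{\theta\}$.
\end{lemma}

\begin{proof}
We work downwards from $\theta$. Let $h\in e$, let $j$ be the next member of $e\cup\{\theta\}$, and suppose $X\cap\kappa_j\in H^j_e$. Then $X\cap\kappa_h\in H^j_e\cap\bar N_j$. So it is $\pi_{0,j}(f)(a,\kappa_h)$, where $f\in\bar N$ and $a=\langle\kappa_i:i\in e\cap h\rangle$. For $\alpha<\kappa_h$ let $g(\alpha)=\pi_{0,h}(f)(a,\alpha)$, or $\emptyset$ if this is undefined. By (S1), $g\in H^h_e$. By {\L}o\'s's theorem,
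\[X\cap\kappa_h=\bigl\{\xi<\kappa_h:\{\alpha<\kappa_h:\xi\in g(\alpha)\}\in U^{N_h}_{\kappa_h}\bigr\}.\]
This set is in $N_h$ by amenability, and so in $H^h_e$ by $\Sigma_1$-elementarity.
\end{proof}

Call $X\subseteq(\beta,\kappa_\theta)$ \emph{null} if $X\cap\mu\notin U_\mu$ for all $\mu\in W$. It is in the first part of the next lemma that a measure which is not isolated hides its critical points.

\begin{lemma}\label{key}
Let $e$ be a support, let $X\in H^\theta_e$, and let $i\notin e$ be a marked stage.
\begin{enumerate}
\item If $X$ is null, then $\kappa_i\notin X$.
\item If $X\in U_\mu$ with $\mu\in W$, and $i$ is the least marked ancestor of $\mu$ outside $e$, then $\kappa_i\in X$ and $e\cup\{i\}$ is a support.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the least member of $e\cup\{\theta\}$ above $i$, and put $\nu=\pi_{i,h}(\kappa_i)$. By Lemma \ref{restrict}, $X\cap\kappa_h\in H^h_e\subseteq\ran(\pi_{i,h})$. Hence
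\begin{equation}\label{test}
\kappa_i\in X\iff X\cap\kappa_h\cap\nu\in U^{N_h}_\nu.
\end{equation}

(1) Suppose $\kappa_i\in X$. Then $\nu\leq\kappa_h$ by \eqref{test}. If $\nu<\kappa_h$, then $\nu\in W$ and $X$ is not null. If $\nu=\kappa_h$, then $i$ is a marked ancestor of $\kappa_h$ outside $e$. By (S2) the measure on $\kappa_h$ is not isolated. So $X\cap\lambda\in U_\lambda$ for some measurable $\lambda<\kappa_h$. As $X$ lies above $\beta$, we have $\lambda\in W$, and again $X$ is not null.

(2) We have $\mu=\sup X\in H^\theta_e$. Lemma \ref{restrict} gives $\min(\mu,\kappa_h)=\pi_{i,h}(\bar\mu)$ for some $\bar\mu\in H^i_e$. Since $\min(\mu,\kappa_h)>\kappa_i$, we have $\bar\mu\geq\kappa_i$, and so $\nu\leq\kappa_h$. The measure on $\nu$ is isolated because $\pi_{h,\theta}(\nu)=\mu$, so (S2) excludes $\nu=\kappa_h$. Thus $\nu<\kappa_h$, whence $\nu=\mu$ and $\bar\mu=\kappa_i$. Now \eqref{test} gives $\kappa_i\in X$. We have just checked (S1) at $i$, and (S2) holds at $i$ by its minimality.
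\end{proof}

\begin{lemma}\label{generic}
\leavevmode
\begin{enumerate}
\item If $X\in N_\theta$ is null, then $X\cap R$ is finite.
\item Let $I$ be $(\beta,\lambda]$ or $(\beta,\lambda)$, where $\lambda\leq\kappa_\theta$. Then $R\cap I$ meets every scheme $\Phi\in N_\theta$ for $(I,W\cap I)$.
\end{enumerate}
In particular, if $\theta=\On$ then $R$ is generic over $\MM$ for $\PP_{(\beta,\Omega)}$.
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma \ref{key}(1). For (2), write $r_e=\{\kappa_i:i\in e\}\cap R\cap I$, an element of $H^\theta_e$. Begin with a support $e$ such that $\Phi$ and $I\cap\kappa_\theta$ are in $H^\theta_e$. If $r_e$ is not terminal, apply Lemma \ref{key}(2) to $\Phi(r_e)$. This gives a support $e\cup\{i\}$ with $r_{e\cup\{i\}}=r_e\cup\{\kappa_i\}$ and $\kappa_i\in\Phi(r_e)$. Since $\Phi$ is a scheme, finitely many repetitions bring us to a support, which we rename $e$, such that $r_e$ is terminal. Let $T=\Phi(r_e)\in H^\theta_e$.

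We claim that $r_{e'}\in T$ for every support $e'\supseteq e$. Add the members of $e'\setminus e$ in increasing order. Consider a step from a support $d$ with $r_d\in T$ to $d\cup\{i\}$. The set
\[\{\alpha\in I\cap\kappa_\theta:r_d\cup\{\alpha\}\notin T\}\]
is null and belongs to $H^\theta_d$. If $i$ is marked, it omits $\kappa_i$ by Lemma \ref{key}(1). So $r_{d\cup\{i\}}\in T$, proving the claim.

Every finite subset of $R\cap I$ is contained in some $r_{e'}$. Hence $(r_e,T)\in G_{R\cap I}$. The last assertion now follows from Lemma \ref{scheme}.
\end{proof}

\section{Generating $L[A]$}

Fix a suitable class $A$. The $\omega$-mice are well-ordered by the initial segment relation, so if one of them lies outside $L[A]$ there is a least such.

\begin{theorem}\label{main}
Suppose some $\omega$-mouse is not in $L[A]$. This is the case if $\Sabre$ exists, since then $\Sabre\notin L[A]$. Let $N$ be the least such mouse. Then $N$ has an iteration of length $\On$, with at most finitely many truncations, leaving behind a weasel $K_A$ such that:
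\begin{enumerate}
\item $K_A$ is a definable class of $\langle L[A],\in,A\rangle$;
\item the class $R$ of members of $A$ which are regular in $K_A$ is generic for the hyperclass forcing $\PP_{(\omega,\Omega)}$, and $L[A]=K_A[R]$.
\end{enumerate}
If $A$ is stationary, then $N=\Sabre$, the iteration is simple, and it sends the top measurable to $\Omega$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Iterating O-Sabre}

Given a pair $(N,\beta)$ as in Section \ref{secit}, we choose $Z$ as follows. If $A$ is a class of regular cardinals, let $Z=A\setminus((\beta+1)\cup\{\delta\})$. If $A=\{\alpha:\cf(\alpha)\in\Gamma\}$, let $Z$ be the part above $\beta$ of $A$ when $\delta\notin\Gamma$, and of $\On\setminus A$ when $\delta\in\Gamma$. In each case $Z$ has no member of cofinality $\delta$, is definable over $\langle L[A],\in,A\rangle$, and is stationary if $A$ is. We call the resulting iteration \emph{the iteration of $(N,\beta)$}, and keep the notation $\theta,Y,W,R$.

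\begin{lemma}\label{upper}
If $\Sabre$ exists, the iteration of $(\Sabre,\omega)$ has length $\On$. For this iteration $R$ is the class of $Y$-regular members of $A$, and $L[A]\subseteq Y[R]$. Hence $\Sabre\notin L[A]$.
\end{lemma}

\begin{proof}
The top measurable is never settled, so $\theta=\On$. Here $\delta=\omega$ and $Z=A$. Members of $W$ have cofinality $\omega$ and so are not in $A$. Thus Lemma \ref{cof} gives the description of $R$. If $A$ is a class of regular cardinals, then $A=R$. Otherwise $A=\{\alpha:\cf^Y(\alpha)\in R\}$, because $\alpha$ and $\cf^Y(\alpha)$ have the same $V$ cofinality. Either way $L[A]\subseteq Y[R]$.

By Lemmas \ref{generic} and \ref{prikry}, the reals of $Y[R]$ are those of $Y$, which are those of $\Sabre$. The $\Sigma_1$ theory of $\Sabre$ is not among them.
\end{proof}

It follows from Proposition \ref{basic} that $\Sword$ is never in $L[A]$. So (F5) applies there.

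\subsection{Recovering the iterate}

Consider the iteration of any pair $(N,\beta)$, and let $\eta\in[\beta,\kappa_\theta)$ be a cardinal of $Y$. A \emph{tracer} for $\eta$ is a set $B\in Y$ such that:
\begin{itemize}
\item $B\subseteq(\beta,\eta)$ consists of regular, non-measurable cardinals of $Y$;
\item $B\cap\mu\notin U_\mu$ for all measurable $\mu<\eta$;
\item $B\cap Z$ is infinite.
\end{itemize}
Tracers do the job of the ``useful ordinals'' of \cite{HW}. Their definition mentions only $Y|\eta^{+Y}$ and $Z$.

\begin{lemma}\label{tracer}
The cardinal $\eta$ is measurable in $Y$ if and only if it has a tracer. In that case, the regular non-measurable cardinals above $\beta$ in any set isolating $U_\eta$ form a tracer. For every tracer $B$ and every $X\subseteq\eta$ in $Y$,
\[X\in U_\eta\iff(B\cap Z)\setminus X\text{ is finite}.\]
\end{lemma}

\begin{proof}
If $B$ is a tracer, then $B\cap Z\subseteq R$ by Lemma \ref{cof}. So $B$ is not null, by Lemma \ref{generic}(1), and this forces $\eta\in W$. Conversely, if $\eta$ is measurable then it is settled, so $U_\eta$ has an isolating set. Thinning this set as described keeps it in $U_\eta$. The result contains a tail of $S_\eta\subseteq Z$, and so is a tracer.

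If $B$ is a tracer and $X\in U_\eta$, then $B\setminus X$ is null, so $(B\cap Z)\setminus X$ is finite. If $X\notin U_\eta$, apply this to $\eta\setminus X$.
\end{proof}

\begin{definition}
The pair $(N,\beta)$ is \emph{missing} if $N\|\beta\in L[A]$, and either it is of kind {\upshape(I)} and $N\notin L[A]$, or it is of kind {\upshape(II)} and every mouse in $L[A]$ is $<^*N$. A pair $(N',\beta')$ \emph{precedes} $(N,\beta)$ if $N'<^*N$, or if $N'=^*N$ and $(N',\beta')$ has smaller degree.
\end{definition}

Precedence is well-founded. No model $N_j$ in the iteration of a missing pair is an element of $L[A]$. For kind (I) this is (F2), and for kind (II) it holds because $N_j=^*N$.

\begin{lemma}\label{recover}
The iteration of a missing pair $(N,\beta)$ satisfies one of the following.
\begin{itemize}
\item[(a)] $\theta=\On$, and $Y$ is a definable class of $\langle L[A],\in,A\rangle$.
\item[(b)] There are a cardinal $\eta\in[\beta,\kappa_\theta)$ of $Y$ and a proper initial segment $N'$ of $Y$ such that $(N',\eta)$ is missing of kind {\upshape(I)}. Moreover $N'|\eta^{+N'}\in L[A]$, and every $\eta$-mouse in $L[A]$ extending $Y\|\eta$ is a proper initial segment of it.
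\item[(c)] $\theta<\On$, and $(N_\theta,\kappa_\theta)$ is missing of kind {\upshape(I)}, with degree less than $n$.
\end{itemize}
In cases {\upshape(b)} and {\upshape(c)} the new pair precedes $(N,\beta)$.
\end{lemma}

\begin{proof}
We try to build $Y$ inside $L[A]$ by recursion on its cardinals, starting from $Y\|\beta=N\|\beta$. Suppose we have reached $Y\|\eta\in L[A]$, where $\eta<\kappa_\theta$. Let $\mathcal S$ be the collection of $\eta$-mice in $L[A]$ which extend $Y\|\eta$.

We claim that each $P\in\mathcal S$ is a proper initial segment of $Y$. Let $j$ be least with $\kappa_j\geq\eta$, so that $N_j|\eta^{+N_j}=Y|\eta^{+Y}$. For kind (I), $N_j$ is an $\eta$-mouse by (F2), and it is not an initial segment of $P$ because $N_j\notin L[A]$. For kind (II), $P<^*N_j$. In both cases (F1) makes $P$ a proper initial segment of $N_j$. Its height is below $\eta^{+N_j}$ since it projects to $\eta$, and the claim follows.

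Suppose some proper initial segment of $Y$ is an $\eta$-mouse outside $L[A]$, and let $N'$ be the least. Then $\mathcal S$ consists of the proper initial segments of $N'$ which are $\eta$-mice. It has no largest member, as the next level after any member is again one. So its union is $N'|\eta^{+N'}$, and (b) holds.

Otherwise $\mathcal S$ consists of all the proper initial segments of $Y$ which are $\eta$-mice. Then $Y|\eta^{+Y}$ is the union of $\mathcal S$, or the next level after its largest member if there is one. Lemma \ref{tracer} tells us whether to put a measure on top, and which one. So we obtain $Y\|\eta^{+Y}$. At limit cardinals we take unions.

This recursion is uniformly definable over $\langle L[A],\in,A\rangle$. If (b) never occurs and $\theta=\On$, it gives (a). If (b) never occurs and $\theta<\On$, it gives $Y\in L[A]$. Since $N_\theta\notin L[A]$, we then have $Y\neq N_\theta$. So $n>0$, and (c) holds.
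\end{proof}

\begin{corollary}\label{nosmall}
If $A$ is stationary and $(N,\beta)$ is missing, then $N$ is not small.
\end{corollary}

\begin{proof}
Take a counterexample which is minimal under precedence. All the measures in its iteration are isolated, so $\theta<\On$ by Lemma \ref{threads}(2). Now (b) or (c) supplies an earlier counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for stationary $A$]
The pair $(N,\omega)$ is missing, so $N$ is not small. Thus $\Sabre$ exists, and $N=\Sabre$ by Lemma \ref{upper} and minimality. In the iteration of $(N,\omega)$ we have $\theta=\On$. All proper initial segments of the iterates are small, so Corollary \ref{nosmall} rules out (b). Hence (a) holds, and we put $K_A=Y$.

By Lemma \ref{upper}, $R$ is definable from $Y$ and $A$, and $L[A]\subseteq Y[R]$. So $L[A]=Y[R]$, and $R$ is generic by Lemma \ref{generic}. By Lemma \ref{threads}(2) the measure sent to $\Omega$ is not isolated, so it is the top measure.
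\end{proof}

\subsection{Arbitrary classes of regular cardinals}

For nonstationary $A$ we shall pass to the new pair whenever (b) or (c) occurs. This needs care if $\eta\in W$ in case (b), because $A$ then contains a Prikry sequence for a measure which we are about to cut off.

\begin{lemma}\label{keep}
In case {\upshape(b)}, suppose that $\eta\in W$ and that some set in $N'$ isolates $U_\eta$. Let $\nu=\eta^{+N'}$. Then $U_\eta\cap N'$ is the measure of $N'$ indexed at $\nu$, and $(N',\nu)$ is missing of kind {\upshape(I)}.
\end{lemma}

\begin{proof}
Let $F=U_\eta\cap N'$. There is a tracer in $N'|\nu\in L[A]$, so $F\in L[A]$ by Lemma \ref{tracer}. Let $k:N'\to Q$ be the fine ultrapower by $F$, and let $j$ be the ultrapower map of $Y\|\eta^{+Y}$ by $U_\eta$. The canonical map $k(f)(\eta)\mapsto j(f)(\eta)$ embeds $Q$ into the mouse $j(N')$. So $Q$ is well-founded and iterable above $\eta$, and $Q|k(\eta)$ is a mouse.

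Now $Q|k(\eta)$ is computed from $N'|\nu$ and $F$, so it belongs to $L[A]$. By (b), those of its initial segments which are $\eta$-mice are proper initial segments of $N'$. Hence $Q$ and $N'$ have the same subsets of $\eta$.

Let $\sigma=\tau\circ k$ be given by (F3). Since $F$ concentrates on non-measurables, $\eta$ is not measurable in $Q$, and so $\tau$ is the identity on $\eta+1$. Therefore $\crit(\sigma)=\eta$, and the normal measure derived from $\sigma$ is $F$. Thus the first measure applied to $N'$ is $F$, as required.

Finally, $N'\|\nu\in L[A]$ while $N'\notin L[A]$. So $\nu\in N'$ and $(N',\nu)$ is missing.
\end{proof}

\begin{lemma}\label{phases}
Let $A$ be a class of uncountable regular cardinals, and let $(N,\beta)$ be missing of kind {\upshape(I)}. Then $N$ has an iteration above $\beta$ of length $\On$, with finitely many truncations, which leaves behind a weasel $K'$ such that:
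\begin{enumerate}
\item $K'$ is a definable class of $\langle L[A],\in,A\rangle$;
\item $K'\|\beta=N\|\beta$, $K'|\beta^{+K'}\subseteq N$, and $\beta$ is not measurable in $K'$;
\item $A\setminus(\beta+1)$ is generic for the forcing $\PP_{(\beta,\Omega)}$ of this iteration.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on precedence. (The iteration we construct is determined by a finite sequence of pairs, so the induction is first order.) Form the iteration of $(N,\beta)$. Since $|N|=|\beta|$, we have $\delta\leq\beta$. By Lemma \ref{cof}, $R=A\cap(\beta,\kappa_\theta)$. If $\theta<\On$, then also $\kappa_\theta\notin A$, as its cofinality is $\delta$. In case (a) of Lemma \ref{recover} we take $K'=Y$, and are done by Lemma \ref{generic}.

Otherwise we define an earlier missing pair $(N',\beta')$ in one of three ways.
\begin{itemize}
\item[(i)] In case (b), if Lemma \ref{keep} applies, take $(N',\nu)$.
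\item[(ii)] In case (b), if it does not, take $(N',\eta)$.
\item[(iii)] In case (c), take $(N_\theta,\kappa_\theta)$.
\end{itemize}
We follow the iteration of $(N,\beta)$ until $N'$ appears as an initial segment, truncate to $N'$ if necessary, and continue with the iteration which the inductive hypothesis gives for $(N',\beta')$. Let $K'$ be the weasel left behind. Then (1) holds, and so does (2): if $\beta'>\beta$, then $K'$ agrees with $Y$ up to and including $\beta^{+Y}$, and $\beta\notin W$.

Let $I=(\beta,\beta']$. By Lemma \ref{factor} and the inductive hypothesis, it remains to see that $A\cap I=R\cap I$ is generic over $K'$ for $\PP_I$. Let $\Phi\in K'$ be a scheme for this forcing. Then
\[\Phi\in K'|(\beta')^{+K'}\subseteq N'\subseteq N_\theta.\]
We check that $\Phi$ is also a scheme for $(I,W\cap I)$ in the sense of $N_\theta$.

In cases (i) and (iii), the measurables of $K'$ in $I$ are the members of $W\cap I$, and their measures are the restrictions to $K'$ of those of $N_\theta$. The same is true in case (ii), unless $\eta\in W$. In that remaining case we must show that each complex $T$ occurring in $\Phi$ also meets the requirement imposed by $U_\eta$. For $t\in T$, the set $\{\alpha\in(\beta,\eta):t\cup\{\alpha\}\notin T\}$ belongs to $N'$, and has measure zero at each measurable below $\eta$. No set in $N'$ isolates $U_\eta$, so it is not in $U_\eta$, as required.

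By Lemma \ref{generic}(2), $R\cap I$ meets $\Phi$. Lemma \ref{scheme} completes the proof.
\end{proof}

A suitable class which is not stationary is a class of regular cardinals. Applying Lemma \ref{phases} to $(N,\omega)$, and putting $K_A=K'$ and $R=A$, we obtain the remaining case of Theorem \ref{main}.\qed

\section{Finding the Small Mice}

We now determine the core model of $L[A]$ and its place in the mouse order. The use of a universal iteration in the next proof is taken from \cite[\S5]{HW}.

\begin{theorem}\label{order}
Let $A$ be suitable and stationary. A mouse $M$ satisfies $M<^*K^{L[A]}$ if and only if it is small. An $\omega$-mouse belongs to $L[A]$ if and only if it is small.
\end{theorem}

\begin{proof}
The second statement follows from Corollary \ref{nosmall}, Proposition \ref{basic}(1) and Lemma \ref{upper}. Let $Q=K^{L[A]}$. If $M<^*Q$ is not small, then $\Sabre<^*Q$. By (F1), $\Sabre\in Q$, contradicting Lemma \ref{upper}.

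Conversely, suppose $M$ is not $<^*Q$. Then the coiteration of $M$ and $Q$ has length $\On$. The $Q$ side is simple, and its map $\sigma:Q\to Q_\infty$ sends ordinals to ordinals. On the $M$ side there is a club class of stages $\lambda$, past all truncations, at which the critical point is $\lambda$ and an image of one fixed measure is used. Choose such a $\lambda$ which is a limit cardinal closed under $\sigma$. It is inaccessible in $Q_\infty$, and hence in $Q$. So $M_\lambda|\lambda=Q_\infty|\lambda$ is a simple iterate of $Q|\lambda$.

By (F4), some simple iterate $P$ of $M_\lambda|\lambda$ is in $L[A]$. Applying the same iteration to $M_\lambda\|\lambda^{+M_\lambda}$ gives an active mouse $N$ with $N\|\kappa_N=P$. From stage $\lambda$ onwards the $M$ side of the coiteration acts on $M_\lambda\|\lambda^{+M_\lambda}$, so
\[Q<^*M_\lambda\|\lambda^{+M_\lambda}=^*N.\]
By (F5), every mouse in $L[A]$ is $<^*N$. Thus $(N,\kappa_N)$ is missing of kind (II). By Corollary \ref{nosmall} $N$ is not small, and since it is an iterate of $M$, neither is $M$.
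\end{proof}

\begin{corollary}
Let $A$ be suitable and stationary. Then $L[A]$ is a hyperclass generic extension of a weasel left behind by a mouse if and only if $\Sabre$ exists.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. For the other, suppose $M$ leaves behind $Y$ and $L[A]=Y[R]$. By Corollary \ref{preserve}, $Y$ has the same cardinals as $L[A]$. So (F5) gives $K^{L[A]}=^*Y<^*M$, and $M$ is not small.
\end{proof}

\begin{corollary}\label{structure}
Suppose $\Sabre$ exists, and let $A$ be suitable.
\begin{enumerate}
\item $K_A=K^{L[A]}=\HOD^{L[A]}$, and this model has the same cardinals as $L[A]$.
\item $L[A]$ satisfies $\GCH$ and has no measurable cardinals.
\item If $A$ is stationary, the reals of $L[A]$ are those of $\Sabre$, and the first order theory of $\langle L[A],\in\rangle$ depends only on $\Sabre$.
\end{enumerate}
In particular all of this holds for $C^*$, whose reals and theory are therefore unchanged by set forcing.
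\end{corollary}

\begin{proof}
The statements about cardinals and $\GCH$ follow from Corollary \ref{preserve}(1). For limit cardinals $\lambda$, the models $L[A]$ and $K_A[R\cap\lambda]$ have the same $H_\lambda$. So by reflection, a set of ordinals which is ordinal definable in $L[A]$ is ordinal definable in some $K_A[R\cap\lambda]$. By Corollary \ref{preserve}(2),
\[Q:=K^{L[A]}\subseteq\HOD^{L[A]}\subseteq K_A.\]
By (F5), $K_A$ is a simple normal iterate of $Q$. Suppose the iteration is nontrivial, with first measure $F$ on $\mu$. Then $F\in Q\subseteq K_A$. But $K_A$ and $\Ult(Q,F)$ have the same sets of subsets of $\mu$, so $F\in\Ult(Q,F)$, which is impossible. This proves (1).

A measurable cardinal of $L[A]$ would be a measurable $\mu$ of $K_A$, by (F5). Each such $\mu$ was settled in one of the finitely many iterations which make up that of Theorem \ref{main}, and its measure in $K_A$ is the restriction of the settled one. Since $\Sabre\notin K_A$, this measure has an isolating set in $K_A$, which we thin to a tracer $B$. For $\gamma<\mu$ the set $B\cap\gamma$ is null, so $B\cap A\cap\gamma$ is finite. Thus $B\cap A\in L[A]$ is cofinal in $\mu$ with order type $\omega$, and $\mu$ is singular in $L[A]$. This proves (2).

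For (3), neither a simple iteration nor the forcing changes the reals. The universe of $\Sabre$ embeds elementarily into $\MM$. By the argument for Corollary \ref{preserve}(2), a sentence holds in $K_A[R]$ exactly when some condition forces it to hold in the part of $\MM[R]$ of rank below $\Omega$. This is a first order statement about $\MM$, and so about $\Sabre$. Finally, $\Sabre$ satisfies its definition in every set generic extension of $V$.
\end{proof}

\begin{corollary}\label{answers}
Suppose $\On$ is Mahlo and $\Sabre$ exists.
\begin{enumerate}
\item $\Sabre$ is $<^*$-least among the mice $M$ with $K^{L[\Reg]}<^*M$.
\item $L[\Reg]$ is a hyperclass generic extension of a weasel left behind by a simple iteration of $\Sabre$. It does not contain any weasel left behind by a simple iteration of $\Sword$.
\item $L[\Reg]$ and $C^*$ are elementarily equivalent and have the same reals. Both contain $\Mind$.
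\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{order}. Part (2) follows from Theorem \ref{main}, since by Proposition \ref{basic}(2) a weasel left behind by a simple iteration of $\Sword$ contains $\Sabre$. For (3), use Corollary \ref{structure}(3), and note that $\Mind$ is a small $\omega$-mouse by Proposition \ref{basic}(3).
\end{proof}

\section{Open Questions}

Our iteration sorts the critical points into just two kinds, marked and unmarked. A predicate which separates three cofinalities can see more of them, and Lemma \ref{key} gives no control over this extra information.

\begin{question}
Assume there are sufficiently large cardinals. Which is the least $\omega$-mouse outside $L[\Cof_\omega,\Cof_{\omega_1}]$?
\end{question}

For nonstationary $A$, our proof reaches $K_A$ through finitely many changes of mouse, and does not bound their number.

\begin{question}
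Suppose $\Sabre$ exists and $A$ is a class of uncountable regular cardinals. Does one truncation always suffice in the iteration of Theorem \ref{main}?
\end{question}

\end{document}
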